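# The remainder term implied by Selberg's formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\psi$ be a non-decreasing, right-continuous function on $[1,\infty)$ with $\psi(1)=0$. Selberg [10] showed that Chebyshev's function satisfies

$$
\int_1^x\log t\,d\psi(t)+\int_1^x\psi(x/t)\,d\psi(t)=2x\log x+O(x), \tag{1.1}
$$

and Erdős [5] showed that the prime number theorem follows from this formula and positivity, with no further arithmetic. An old problem is to determine how good a remainder term is contained in (1.1).

Starting from Selberg's formula, the estimate $\psi(x)=x+O(x(\log x)^{-\beta})$ was obtained with $\beta=1/200$ by van der Corput, $\beta=1/10$ by Kuhn, any $\beta<1/6$ by Breusch [3], $\beta=3/4$ by Wirsing [11, I], and any $\beta<1$ by Dusumbetov; see Diamond's survey [4, §8]. Bombieri [2] and Wirsing [11, II] reached every $\beta$ for the primes, but by using further identities. Hildebrand and Tenenbaum [8] made a detailed study of the related discrete recurrences; see also Balog [1] and Saidak [9]. As far as we know, the exact strength of (1.1) has not been determined. We determine it here.

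**Corollary.** *If (1.1) holds then*

$$
\psi(x)=x+O\Big(\frac{x}{\log x}\Big),
$$

*and $O$ cannot be replaced by $o$. If the right side of (1.1) is sharpened to $2x\log x+cx+O(x(\log x)^{-a})$ with $a>2$, then $\psi(x)=x+O(x/\log^3x)$. This too is best possible, even when the error in the hypothesis is $O(1)$.*

We solve the same problem for the higher formulae of Selberg and Bombieri. Put $\psi_1=\psi$ and

$$
\psi_{j+1}(x)=\int_1^x\log t\,d\psi_j(t)+\int_1^x\psi_j(x/t)\,d\psi(t).
$$

Given an integer $k\ge2$ and a real $\kappa>0$, we say that $\psi$ satisfies $S(k,\kappa)$ if

$$
\psi_k(x)=xP(\log x)+O\big(x(\log x)^{k-1-\kappa}\big)\qquad(x\ge2)
$$

for some real polynomial $P(u)$ with leading term $ku^{k-1}$. Thus (1.1) is $S(2,1)$. For the primes, $\psi_k$ is the summatory function of the generalized von Mangoldt function $\Lambda_k$, and the classical elementary estimate for it is $S(k,k-1)$.

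Let $\theta_k$ be the least real part of a non-zero root of

$$
(1-z)(2-z)\cdots(k-z)=k!. \tag{1.2}
$$

For $u\ge1$ define

$$
\omega_{k,\kappa}(u)=\begin{cases}u^{-\kappa}&\text{if }\kappa<\theta_k,\\ u^{-\theta_k}\log 2u&\text{if }\kappa=\theta_k,\\ u^{-\theta_k}&\text{if }\kappa>\theta_k.\end{cases}
$$

**Theorem 1.** *If $\psi$ satisfies $S(k,\kappa)$ then $\psi(x)=x+O(x\,\omega_{k,\kappa}(\log x))$.*

The estimate is sharp in every case.

**Theorem 2.** *For every $k\ge2$ and $\kappa>0$ there is a continuous increasing $\psi$ satisfying $S(k,\kappa)$ for which*

$$
\limsup_{x\to\infty}\frac{|\psi(x)-x|}{x\,\omega_{k,\kappa}(\log x)}>0.
$$

*If $\kappa>\theta_k$, one can arrange that $\psi_k(x)-xP(\log x)$ is constant for $x\ge e$.*

The first few values are as follows. The Corollary is the case $k=2$.

| $k$ | non-zero roots of (1.2) | $\theta_k$ | best exponent from $S(k,k-1)$ |
|---|---|---|---|
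| $2$ | $3$ | $3$ | $1$ |
| $3$ | $3\pm i\sqrt2$ | $3$ | $2$ |
| $4$ | $5,\ (5\pm i\sqrt{15})/2$ | $5/2$ | $5/2$ |

We shall see that $\theta_k>0$ but $\theta_k\to0$. So a single formula of high order gives only a very weak remainder, however precisely it holds. Our last result shows that two consecutive formulae have no such limitation.

**Theorem 3.** *If $\psi$ satisfies both $S(k,\kappa)$ and $S(k+1,\kappa)$ then $\psi(x)=x+O(x(\log x)^{-\kappa})$.*

These are Tauberian theorems about arbitrary monotone functions, and they give no new bound for the primes themselves. The proofs use complex analysis and compactness, and the implied constants may depend on $\psi$.

We regard $S(k,\kappa)$ as a convolution equation in the variable $\log x$. Its linear part is an Euler differential equation with indicial equation (1.2). The trivial bound for the nonlinear terms is of the same order as the quantity being estimated, so any saving in it suffices. We obtain a saving by substituting the equation into itself to produce triple convolutions. That idea comes from the proof of Halász's theorem by Granville, Harper and Soundararajan [6]. We also use the classical observation that Selberg's formula corresponds to a Riccati equation.

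## 2. Preliminaries

Until Section 6 we fix $\psi$ satisfying $S(k,\kappa)$, and write $\theta=\theta_k$. Put $\pi_j(z)=(1-z)\cdots(j-z)$, with $\pi_0=1$, and

$$
q(z)=q_k(z)=\frac{k!-\pi_k(z)}{z}=\sum_{j=1}^k\frac{k!}{j!}\pi_{j-1}(z).
$$

The last equality follows by telescoping. The letter $\rho$ always denotes a root of $q$.

**Lemma 1.** *The $k-1$ roots of $q$ are simple and have positive real part. Apart from $k+1$, which is a root when $k$ is even, they are non-real and have real part less than $k+1$. Also $\theta_k\to0$ as $k\to\infty$.*

*Proof.* If $\operatorname{Re}z\le0$ or $\operatorname{Re}z\ge k+1$, and $z\ne0,k+1$, then $|\pi_k(z)|>k!$. On $[i,i+1]$ with $0\le i\le k$ we have $|\pi_k|\le i!(k-i)!$, and on inspecting $i=0,k$ we see that $|\pi_k|<k!$ throughout $(0,k+1)$. All zeros of $\pi_k'$ lie in this interval, so the roots of (1.2) are simple. Finally $\pi_k(z/\log k)/k!\to e^{-z}$ locally uniformly, so by Hurwitz's theorem (1.2) has a root $(2\pi i+o(1))/\log k$. $\square$

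We work with measures on $(0,\infty)$ under additive convolution. Let $\lambda$ be Lebesgue measure, and set

$$
d\mu(u)=e^{-u}\,d\psi(e^u),\qquad \nu=\mu-\lambda.
$$

Let $L$ be multiplication by the variable, which is a derivation for convolution. Define $B_0(\alpha)$ to be the unit mass at $0$, and $B_{j+1}(\alpha)=LB_j(\alpha)+\alpha*B_j(\alpha)$. Then $B_j(\mu)=e^{-u}d\psi_j(e^u)$. By induction $B_j(\lambda)=j!\lambda^{*j}$ and $B_k(\lambda+\nu)=\sum_j\binom kjB_{k-j}(\lambda)*B_j(\nu)$. Writing $\partial=d/du$, we deduce that, as distributions on $(0,\infty)$,

$$
\partial^{k-1}B_k(\mu)=k!+\sum_{j=1}^k\frac{k!}{j!}\partial^{j-1}B_j(\nu). \tag{2.1}
$$

A *monomial* of degree $m$ and weight $j$ is a measure $L^{j_1}\nu*\cdots*L^{j_m}\nu$ with integers $j_i\ge0$ and $\sum(j_i+1)=j$. We have

$$
B_j(\nu)=L^{j-1}\nu+R_j,
$$

where $R_1=0$ and $R_j$ is a sum of monomials of weight $j$ and degree at least $2$.

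For $u\ge1$ let $\|\alpha\|_u$ be the supremum of $|\alpha(J)|$ over all intervals $J\subset[u-1,u]$. For such $J$, integration by parts gives

$$
\Big|\int_J\phi\,d\alpha\Big|\le\big(\sup_J|\phi|+\sup_J|\phi'|\big)\|\alpha\|_u. \tag{2.2}
$$

In particular, $S(k,\kappa)$ implies that the measure $D=B_k(\mu)-(P+P')\lambda$ satisfies

$$
\|D\|_u\ll u^{k-1-\kappa}. \tag{2.3}
$$

**Lemma 2.** *If $t\ge1$ and $J\subset[t,\infty)$ is an interval, then $\mu(J)+|\nu|(J)\ll|J|+t^{-\kappa}$. Also $|\nu|([t-1,t])\ll1$.*

*Proof.* Since $\mu\ge0$ we have $L^{k-1}\mu\le B_k(\mu)$. So (2.3) gives the first claim when $|J|\le1$, and we subdivide longer intervals. The second claim follows since $\mu((0,1])$ is finite. $\square$

We now solve the linear part of the equation. Put

$$
E_j=-\frac{k!}{j!}L^{1-j}R_j\quad(2\le j<k),\qquad E_k=L^{1-k}(D-R_k),
$$

and define constants $c_{j,\rho}$ by the partial fraction expansions

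$$
\frac{\pi_{j-1}(z)}{q(z)}=\mathbf 1_{j=k}+\sum_\rho\frac{c_{j,\rho}}{\rho-z}\qquad(2\le j\le k).
$$

**Lemma 3.** *There are constants $b_\rho$ such that, on $(1,\infty)$,*

$$
\nu=E_k+\sum_\rho f_\rho\lambda,\qquad f_\rho(u)=u^{-\rho}\Big(b_\rho+\sum_{j=2}^kc_{j,\rho}\int_{(1,u]}t^{\rho-1}\,dE_j(t)\Big). \tag{2.4}
$$

*Proof.* Let $Z=-u\partial$, so that $\partial^jL^j=\pi_j(Z)$. Since $\partial^{k-1}(P+P')=k!$, equation (2.1) becomes

$$
q(Z)\nu=\sum_{j=2}^k\pi_{j-1}(Z)E_j. \tag{2.5}
$$

The operator $\rho-Z$ sends $u^{-\rho}\int_{(1,u]}t^{\rho-1}dE_j$ to $E_j$. Hence the expression in (2.4) with all $b_\rho=0$ is also a solution of (2.5). Its difference from $\nu$ is annihilated by $q(Z)$, and so is a linear combination of the functions $u^{-\rho}$. $\square$

A *cutoff* is a function $\phi$ that agrees with a $C^1$ function on an interval $(a,b]$ with $0<a<b\le1$, has bounded derivative there, and vanishes elsewhere. With $u$ understood, we write $d\nu_\phi(t)=\phi(t/u)\,d\nu(t)$.

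**Lemma 4.** *Fix a cutoff $\phi$. If $u\to\infty$ and $\tau=o(u^\kappa)$ is real, then*

$$
\int e^{-i\tau t}\,d\nu_\phi(t)=o(u).
$$

*Proof.* We may pass to a sequence along which either $u\tau$ converges or $|u\tau|\to\infty$. For $\operatorname{Re}z>0$ put

$$
F_u(z)=\frac1u\int e^{-(z/u+i\tau)t}\,d\mu(t).
$$

These functions are locally uniformly bounded by Lemma 2. So we may assume that they converge locally uniformly to a holomorphic function $F$.

For fixed $z>0$, the recursion defining $B_k$ gives

$$
\Big(F_u-\frac d{dz}\Big)^k1=\frac1{u^k}\int e^{-(z/u+i\tau)t}\,dB_k(\mu)(t)=\frac{k!}{(z+iu\tau)^k}+o(1). \tag{2.6}
$$

Here the main term comes from $(P+P')\lambda$. To bound the contribution of $D$, fix $\eta>0$. The range $t\le\eta u$ contributes $O(\eta^k)$. By (2.2) and (2.3), the remaining range contributes $O_{\eta,z}((1+|\tau|)u^{-\kappa})=o(1)$. Letting $\eta\to0$ proves (2.6).

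Put $y(z)=\exp(-\int_1^zF)$. The left side of (2.6) tends to $(-1)^ky^{(k)}/y$.

Suppose first that $\tau=0$. Then $(-z)^ky^{(k)}=k!\,y$, so

$$
zy(z)=a_0+\sum_\rho a_\rho z^\rho .
$$

On the positive axis $F\ge0$, so $y$ is positive and non-increasing. By Lemma 1 there can therefore be no term with $\rho=k+1$.

Suppose some other $a_\rho$ is non-zero, and let $\sigma>0$ be the largest real part that occurs. Then $z^{1-\sigma}y(z)=T(\log z)+o(1)$ as $z\to\infty$, where $T$ is a non-zero trigonometric sum with no constant term. Since $y>0$ and $T$ has mean zero, $|T|$ has mean zero, which is impossible.

Thus $F(z)=1/z$. By the continuity theorem for Laplace transforms, the measures $u^{-1}\mu(u\,\cdot)$ converge vaguely to $\lambda$ as $u\to\infty$. This also proves the lemma whenever $u\tau$ converges.

Now suppose that $|u\tau|\to\infty$. Then $y^{(k)}=0$, so $y$ is a polynomial, of degree $d$ say, and $zF(z)\to-d$ as $z\to\infty$. By the first case, for $z>0$,

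$$
\operatorname{Re}F(z)+\frac1z=\lim\frac1u\int(1+\cos\tau t)\,e^{-zt/u}\,d\mu(t).
$$

Consider the $t$ for which $\tau t$ is within $\delta$ of an odd multiple of $\pi$. They form intervals of length $2\delta/|\tau|$, spaced $2\pi/|\tau|=o(u)$ apart. For fixed $\delta,\eta>0$ and large $u$, Lemma 2 shows that each such interval beyond $\eta u$ has $\mu$-measure $O(\delta/|\tau|)$.

Letting $\eta\to0$, we find that these $t$ contribute at most $C\delta/z+o(1)$ to $u^{-1}\int e^{-zt/u}d\mu=1/z+o(1)$, where $C\ge1$ is independent of $z$ and $\delta$. Taking $\delta=1/(2C)$ gives

$$
z\operatorname{Re}F(z)+1\ge\tfrac12(1-\cos\delta)>0.
$$

Hence $d<1$, and so $F=0$.

By Weierstrass approximation with polynomials in $e^{-x}$, it follows that $\int\phi(t/u)e^{-i\tau t}d\mu=o(u)$ for continuous $\phi$ of compact support. Lemma 2 extends this to cutoffs. The same estimate holds for $\lambda$ by the Riemann–Lebesgue lemma. $\square$

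## 3. The nonlinear terms

A *gauge* is a function $\omega(u)=u^{-\beta}$ or $\omega(u)=u^{-\beta}\log2u$, with $0<\beta\le\kappa$. Given a gauge, put

$$
A(u)=1+\sup_{1\le t\le u}\frac{\|\nu\|_t+\sum_\rho|f_\rho(t)|}{\omega(t)},\qquad h=h(u)=A(u)\omega(u).
$$

The function $A$ is finite and non-decreasing. We call $\omega$ *admissible* if $A$ is bounded. In that case (2.2) gives

$$
\psi(e^u)-e^u=\int_{(0,u]}e^t\,d\nu(t)-1\ll e^u\omega(u). \tag{3.1}
$$

We shall prove admissibility by contradiction, using the following saving.

**Proposition 1.** *Suppose that $A(u)\to\infty$. Then every monomial $M$ of weight $j$ and degree at least $2$ satisfies $\|M\|_u=o(u^{j-1}h)$. Consequently $\|E_j\|_u=o(h)$ for $2\le j\le k$.*

We first record the trivial bound.

**Lemma 5.** *Let $M$ be a monomial of weight $j$, and let $t\ge1$. Then*

$$
|M|([t-1,t])\ll t^{j-1},\qquad \|M\|_t\ll t^{j-1}h(t).
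$$

*Suppose that $M$ has degree $m\ge2$, that $J\subset[t-1,t]$ is an interval, and that $1\le Y\le t$. Then the part of the $m$-fold integral $M(J)$ in which some variable is at most $Y$ is $O(Yt^{j-2}h(t))$.*

*Proof.* The first bound follows from Lemma 2. For the last assertion, split the integral according to the first variable $s_i$ that is largest. With the other variables fixed, $s_i$ ranges over an interval of length at most $1$ in $[(t-1)/m,t]$. By (2.2) this integral is $O(t^{j_i}h(t))$.

We integrate the other variables against $|\nu|$. One of them is at most $Y$ and contributes $O(Yt^{j_l})$, and each of the rest contributes $O(t^{j_l+1})$. This proves the last assertion. Taking $Y=t$ gives the bound for $\|M\|_t$, which is immediate from (2.2) when $m=1$. $\square$

**Lemma 6.** *Suppose that $A(u)\to\infty$, and fix cutoffs $\phi_1,\dots,\phi_m$ with $m\ge3$. Uniformly over intervals $J$ of length at most $1$,*

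$$
(\nu_{\phi_1}*\cdots*\nu_{\phi_m})(J)=o(u^{m-1}h).
$$

*Proof.* Each factor has total variation $O(u)$, so we may take $m=3$. Put $g(x)=\nu_{\phi_1}(J+x)$. We must estimate $(g*\nu_{\phi_2}*\nu_{\phi_3})(0)$.

The function $g$ is $O(h)$ and is supported in an interval of length $O(u)$. By Lemma 2,

$$
g(x+v)-g(x)\ll|v|+u^{-\kappa}.
$$

Set $\ell=A(u)^{1/2}u^{-\kappa}$, so that $\ell=o(h)$ and $1/\ell=o(u^\kappa)$. Fix a Schwartz function $K$ of integral $1$ whose Fourier transform is supported in $[-1,1]$, and let $K_\ell(x)=\ell^{-1}K(x/\ell)$. Then $g=g*K_\ell+O(\ell)$. Replacing $g$ by $g*K_\ell$ therefore changes our quantity by $O(\ell u^2)=o(u^2h)$.

By Lemma 2, $K_\ell*\nu_{\phi_2}$ is $O(1)$ and has $L^1$ norm $O(u)$. Its Fourier transform is supported in $|\tau|\le1/\ell$. By Plancherel's theorem and Lemma 4,

$$
\begin{aligned}
|(g*K_\ell*\nu_{\phi_2}*\nu_{\phi_3})(0)|&\le\|g\|_{L^2}\,\|K_\ell*\nu_{\phi_2}\|_{L^2}\sup_{|\tau|\le1/\ell}\Big|\int e^{-i\tau t}d\nu_{\phi_3}\Big|\\
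&\ll h\sqrt u\cdot\sqrt u\cdot o(u).\qquad\square
\end{aligned}
$$

In proving Proposition 1 we let $J\subset[u-1,u]$ be an interval and fix a small $\eta>0$. All estimates are uniform in $J$.

### 3a. Proof of Proposition 1 for degree at least three

By Lemma 5, restricting all $m$ variables in $M(J)$ to $(\eta u,u]$ incurs an error $O(\eta u^{j-1}h)$. What remains is $u^{j-m}(\nu_{\phi_1}*\cdots*\nu_{\phi_m})(J)$, where $\phi_i(x)=x^{j_i}$ on $(\eta,1]$. This is $o(u^{j-1}h)$ by Lemma 6. Now let $\eta\to0$.

### 3b. Proof of Proposition 1 for degree two

Let $M=L^a\nu*L^b\nu$, so that $j=a+b+2$, and put $I=(\eta u,(1-\eta)u]$. Lemma 5 restricts both variables to be larger than $\eta u$. Adjusting the range near $s=(1-\eta)u$ costs $O_\eta(u^{j-2}h)$, so

$$
M(J)=\int_Is^a\,(L^b\nu)(J-s)\,d\nu(s)+O(\eta u^{j-1}h)+o(u^{j-1}h). \tag{3.2}
$$

It suffices to show that the integral is $o(u^{j-1}h)$ for fixed $\eta$. From here on, implied constants may depend on $\eta$.

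Let $f=\sum_\rho f_\rho$. For $\eta u/2\le t\le u$, Lemma 5 and (2.3) give $\|E_i\|_t\ll h$ for every $i$. So (2.4) shows that, for $t,t'$ in this range,

$$
f(t)\ll h,\qquad f(t')-f(t)\ll h\,\frac{|t'-t|+1}{u}. \tag{3.3}
$$

Now insert (2.4) into the inner factor of (3.2). Since $u^{-\kappa}=o(h)$, we obtain, uniformly for $s\in I$,

$$
(L^b\nu)(J-s)=|J|(u-s)^bf(u-s)-(u-s)^{b+1-k}R_k(J-s)+o(u^bh). \tag{3.4}
$$

The error term contributes $o(u^{j-1}h)$ to (3.2).

For the first term of (3.4), divide $I$ into $N$ equal intervals, with $N$ fixed. Each has $\nu$-measure $o(u)$ by Lemma 4. By (3.3), the function $s^a(u-s)^bf(u-s)$ is $O(u^{j-2}h)$ and varies by $O(u^{j-2}h/N)$ on each interval. The contribution is thus $(O(1/N)+o(1))u^{j-1}h$, and $N$ is arbitrary.

The second term of (3.4) contributes

$$
-u^{j-1-k}(\nu_\phi*R_k)(J),\qquad\text{where }\phi(x)=x^a(1-x)^{b+1-k}\text{ on }(\eta,1-\eta].
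$$

Fix $0<\eta'<\eta$, and in each monomial of $R_k$ restrict all variables to $(\eta'u,u]$. By Lemma 5 this changes $(\nu_\phi*R_k)(J)$ by $O(\eta'u^kh)$. Counting $\nu_\phi$, each resulting convolution has at least three factors, so it is $o(u^kh)$ by Lemma 6. Letting $\eta'\to0$ shows that this contribution is also $o(u^{j-1}h)$.

This proves the estimate for $M$. The estimate for $E_j$ follows from it, together with (2.2) and (2.3). $\square$

## 4. Proof of Theorem 1

By (3.1) we must show that $\omega_{k,\kappa}$ is admissible. Proposition 1 reduces this to estimating the functions $f_\rho$.

**Lemma 7.** *It is impossible that $A(u)\to\infty$ and $f_\rho(u)=o(h(u))$ for every $\rho$. In particular, if $f_\rho\ll\omega$ for every $\rho$, then $\omega$ is admissible.*

*Proof.* Otherwise (2.4) and Proposition 1 give $\|\nu\|_t+\sum_\rho|f_\rho(t)|=o(A(t)\omega(t))$. Then $A(u)\le\frac12A(u)+O(1)$, a contradiction. $\square$

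### 4a. Proof of Theorem 1 for $\kappa<\theta$

We show, for every $\kappa>0$, that

$$
u^{-\beta}\text{ is admissible whenever }0<\beta\le\kappa\text{ and }\beta<\theta. \tag{4.1}
$$

Suppose that $A(u)\to\infty$ for this gauge. Then $\|E_j\|_t=o(A(t)t^{-\beta})$ by Proposition 1. Write $\sigma=\operatorname{Re}\rho$, so that $\sigma>\beta$. We split the integrals in (2.4) into unit intervals and apply (2.2). Since $A$ is non-decreasing, this gives

$$
f_\rho(u)\ll u^{-\sigma}\Big(1+o\Big(A(u)\sum_{n\le u}n^{\sigma-1-\beta}\Big)\Big)=o(A(u)u^{-\beta}),
$$

contrary to Lemma 7. This proves (4.1). When $\kappa<\theta$ we take $\beta=\kappa$.

### 4b. Proof of Theorem 1 for $\kappa\ge\theta$

Here we need a power saving in the nonlinear terms over long intervals.

**Lemma 8.** *Suppose that $u^{-\beta}$ is admissible, and put $\delta=\min(\beta,1/2)$. If $M$ is a monomial of weight $j$ and degree at least $2$, then*

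$$
M((u,v])\ll u^{j-\beta-\delta}\qquad(1\le u\le v\le2u).
$$

*Proof.* Write $M=M_1*M_2$ as a product of two monomials, and cut the quadrant into squares $(r-1,r]\times(s-1,s]$. Those that meet the strip $u<x+y\le v$ have $\max(r,s)\asymp u$.

There are $O(u)$ squares meeting the boundary of the strip. In each we integrate first in the variable with the larger index, and obtain $O(u^{j-2-\beta})$ by Lemma 5. On a square inside the strip the integral factors, and is $O(u^{j-2}(rs)^{-\beta})$. The total is

$$
\ll u^{j-1-\beta}\sum_{s\le2u+1}s^{-\beta}\ll u^{j-\beta-\delta}.\qquad\square
$$

Choose $\beta<\theta$ so close to $\theta$ that $\beta+\delta>\theta$. By (4.1), Lemma 8 applies. With $\sigma=\operatorname{Re}\rho\ge\theta$, integration by parts on dyadic intervals gives

$$
\int_{(1,u]}t^{\rho-j}\,dR_j(t)\ll\sum_{1\le2^i\le u}2^{i(\sigma-\beta-\delta)}\ll u^{\sigma-\theta}.
$$

By (2.2) and (2.3),

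$$
\int_{(1,u]}t^{\rho-k}\,dD(t)\ll u^{\sigma-\theta}\sum_{n\le u+1}n^{\theta-\kappa-1}\ll u^\sigma\omega_{k,\kappa}(u).
$$

Hence $f_\rho\ll\omega_{k,\kappa}$ for every $\rho$, and Lemma 7 completes the proof of Theorem 1. $\square$

## 5. Two consecutive formulae: Proof of Theorem 3

By (4.1), some gauge $u^{-\beta}$ is admissible. We show that $u^{-\gamma}$ is then admissible, where

$$
\gamma=\min\big(\kappa,\ \beta+\min(\beta,1/2)\big).
$$

Finitely many repetitions of this step, followed by (3.1), prove the theorem.

By Lemma 8 and (2.3),

$$
E_j((u,v])\ll u^{1-\gamma}\qquad(1\le u\le v\le2u). \tag{5.1}
$$

The same bound holds for the corresponding measures $\widetilde E_j$ formed from $S(k+1,\kappa)$.

If $\pi_k(z)=k!$ and $\pi_{k+1}(z)=(k+1)!$, then $z=0$. So $q_k$ and $q_{k+1}$ are coprime, and $Uq_k+Vq_{k+1}=1$ for some polynomials $U$ and $V$. Apply $U(Z)$ to (2.5), apply $V(Z)$ to its analogue of order $k+1$, and add. This expresses $\nu$ as a sum of polynomials in $Z$ applied to the $E_j$ and the $\widetilde E_j$.

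The transpose of $Z$ commutes with dilations. Therefore (5.1) and integration by parts give

$$
\int\phi(t/u)\,d\nu(t)\ll_\phi u^{1-\gamma}\qquad\text{for every }\phi\in C_c^\infty((1,2)). \tag{5.2}
$$

For $u\le t\le2u$, (2.4) and (5.1) show that $f_\rho(t)=f_\rho(u)(t/u)^{-\rho}+O(u^{-\gamma})$. Given a root $\rho_0$, choose $\phi$ so that $\int\phi(x)x^{-\rho}dx$ is $1$ for $\rho=\rho_0$ and $0$ for the other roots. This is possible because the functions $x^{-\rho}$ are linearly independent. By (2.4), the left side of (5.2) is then $uf_{\rho_0}(u)+O(u^{1-\gamma})$.

Thus $f_\rho(u)\ll u^{-\gamma}$ for every $\rho$, and $u^{-\gamma}$ is admissible by Lemma 7. $\square$

## 6. A delay equation: Proof of Theorem 2

We obtain the examples by solving an integral delay equation one interval at a time. Granville and Soundararajan [7, §6] construct extremal multiplicative functions by a device of this kind.

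Write $\omega=\omega_{k,\kappa}$. We first find real functions $g_0$ and $d_0$ on $(1,\infty)$ with

$$
q(Z)g_0=\pi_{k-1}(Z)d_0,\qquad d_0(u)\ll u^{-\kappa}. \tag{6.1}
$$

Let $\rho_0$ be a root of real part $\theta$, and put $w=\kappa+i$. The polynomial $\pi_{k-1}$ vanishes at neither point. Since $Zu^{-z}=zu^{-z}$, we may take

$$
\begin{array}{lll}
g_0=\operatorname{Re}u^{-w},& d_0=\operatorname{Re}\dfrac{q(w)u^{-w}}{\pi_{k-1}(w)}&\text{if }\kappa<\theta,\\[2ex]
g_0=\operatorname{Re}(u^{-\rho_0}\log u),\quad& d_0=-\operatorname{Re}\dfrac{q'(\rho_0)u^{-\rho_0}}{\pi_{k-1}(\rho_0)}\quad&\text{if }\kappa=\theta,\\[2ex]
g_0=\operatorname{Re}u^{-\rho_0},& d_0=0&\text{if }\kappa>\theta.
\end{array}
$$

In each case $|g_0|\le\omega$, $g_0'\ll\omega/u$, and $\limsup_{u\to\infty}|g_0|/\omega=1$.

Let $g$ be a real, locally bounded, measurable function that vanishes on $[0,1]$. Form $R_j$ from $\nu=g\lambda$, and let $G_j$ be the density of $-\frac{k!}{j!}L^{1-j}R_j$. For $u>1$ put

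$$
(\mathcal Ng)(u)=G_k(u)+\sum_\rho\sum_{j=2}^kc_{j,\rho}\,u^{-\rho}\int_1^ut^{\rho-1}G_j(t)\,dt.
$$

This is real, because the non-real roots occur in conjugate pairs. Every monomial involved has degree at least $2$, so $(\mathcal Ng)(u)$ depends only on the values of $g$ on $[0,u-1]$. Hence, for any $\varepsilon>0$, the equation

$$
g(u)=\varepsilon g_0(u)+(\mathcal Ng)(u)\qquad(u>1) \tag{6.2}
$$

defines $g$ successively on $(1,2]$, $(2,3]$, and so on.

Fix $\delta\in(0,1)$ with $\omega(u)\ll u^{-\delta}$, and let $\varepsilon\le1$. Suppose that $|g|\le2\varepsilon\omega$ on $[1,u-1]$. In each monomial we bound the factor with the largest variable pointwise and integrate the others. This gives

$$
G_j(t)\ll\varepsilon^2t^{-\delta}\omega(t)\qquad(1\le t\le u).
$$

The function $t^{\operatorname{Re}\rho}\omega(t)$ is non-decreasing for every $\rho$. Therefore $|(\mathcal Ng)(u)|\le C\varepsilon^2\omega(u)$, where $C$ depends only on $k$ and $\kappa$.

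Choose $\varepsilon$ so small that $C\varepsilon\le1/2$ and $2\varepsilon\sup\omega<1$. By induction over the intervals,

$$
|g-\varepsilon g_0|\le\tfrac12\varepsilon\omega\quad\text{and}\quad|g|<1\qquad\text{on }(1,\infty). \tag{6.3}
$$

Now define

$$
\psi(x)=\int_0^{\log x}e^t(1+g(t))\,dt.
$$

This function is continuous and increasing. Apply $q(Z)$ to (6.2), as in the proof of Lemma 3, and use (6.1). We obtain

$$
q(Z)g=\varepsilon\pi_{k-1}(Z)d_0+\sum_{j=2}^k\pi_{j-1}(Z)G_j.
$$

The identity (2.1) holds for every $\psi$, and it turns this equation into

$$
\partial^{k-1}\big(B_k(\mu)-\varepsilon u^{k-1}d_0\lambda\big)=k!\qquad\text{on }(1,\infty).
$$

So on $(1,\infty)$ the density of $B_k(\mu)$ is $Q(u)+\varepsilon u^{k-1}d_0(u)$, where $Q$ is a polynomial with leading term $ku^{k-1}$. Let $P$ be the polynomial with $P+P'=Q$. Multiplying by $e^u$ and integrating gives $S(k,\kappa)$. When $\kappa>\theta$ we have $d_0=0$, so $\psi_k(x)-xP(\log x)$ is constant for $x\ge e$.

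Finally, (6.3) and the bound for $g_0'$ give

$$
\big|\psi(e^u)-e^u-\varepsilon e^ug_0(u)\big|\le\big(\tfrac12\varepsilon+o(1)\big)e^u\omega(u).
$$

The upper limit in Theorem 2 is therefore at least $\varepsilon/2$. $\square$
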